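# Large jumps of Hodge and de Rham numbers from a Moret-Bailly pencil

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kothari's theorem that Hodge and de Rham numbers can jump by arbitrarily large amounts in smooth projective families of fixed dimension in equal characteristic $p$. We divide a power of a supersingular elliptic curve by a moving copy of $\alpha_p$. Linear independence of monomials then shows that certain degree-one classes on the special fibre do not extend. No stacks or Godeaux–Serre varieties are used, and the cohomology of the fibres is never computed.

## 1. Introduction

Let $R$ be any discrete valuation ring containing $\mathbb F_p$, with uniformizer $t$, residue field $k$ and fraction field $K$. A *family* is a smooth projective $R$-scheme $X$ with geometrically connected fibres. Its *jumps* are
$$
\delta^{i,j}(X)=h^{i,j}(X_k)-h^{i,j}(X_K),\qquad
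\delta^m(X)=h^m_{\mathrm{dR}}(X_k)-h^m_{\mathrm{dR}}(X_K),
$$
where $h^{i,j}=\dim H^j(\Omega^i)$ and $h^m_{\mathrm{dR}}=\dim H^m_{\mathrm{dR}}$.

**Theorem.** *For all $d\ge2$ and $e\ge1$ there is a family $X$ of relative dimension $d$ such that*

* *$\delta^{i,j}(X)\ge e$ whenever $0\le i,j\le d$ and $0<i+j<2d$;*
* *$\delta^m(X)\ge e$ whenever $0<m<2d$.*

### Previous results

Suh [Su] obtained arbitrarily large jumps of the geometric genus of surfaces in mixed characteristic. Cotner and Zavyalov [CZ] constructed a family of surfaces in equal characteristic with $\delta^1=1$. Kothari [Ko, Theorem 1.1] proved the theorem above in the range $1\le i+j\le d-1$, $1\le m\le d-1$. Cotner observed that large de Rham jumps also follow by slicing powers of the Cotner–Zavyalov surface [Ko, Remark 4.1].

All these constructions rest on the Godeaux–Serre method. Kothari's proof, the only one of his full statement that I know, uses:

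* a group scheme degenerating $\mathbb Z/p^2$ to $\alpha_p^2$;
* the Hodge and de Rham cohomology of the classifying stacks of its fibres [To, ABM];
* Raynaud's estimate for fixed loci in projectivized regular representations [Ra];
* Lefschetz and projective bundle theorems for quotient stacks [ABM].

### What is new

The proof below needs none of these four ingredients. We write down an abelian scheme over $\mathbb P^1_R$ whose special fibre maps to $E^e$, where $E$ is a supersingular elliptic curve. One argument shows that no nonzero class in $H^0(E^e,\Omega^1)$ or $H^1(E^e,\mathcal O)$ extends over $R$. The de Rham jump follows from this without a separate calculation. We then cut down to a surface, where degree one controls all degrees, and multiply by $E^{d-2}$.

The last step is formal, and it also gives the larger range of degrees in the theorem. That range is optimal, since nothing jumps in degrees $0$ and $2d$, or for curves.

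Quotients by a moving $\alpha_p$ are due to Moret-Bailly [MB], and were studied in higher dimension by Rössler and Schröer [RS]. The idea of letting an elliptic factor split off on the special fibre occurs, in mixed characteristic, in [BMS, §2]. Slicing is used as in Cotner's remark.

### Standard facts

We use finiteness and flat base change for cohomology, the Künneth formulas, Serre and Poincaré duality, and the constancy of Euler characteristics in flat families. The other inputs are the following.

**(A) Supersingular curves.** There is a supersingular elliptic curve $E$ over $\mathbb F_p$ [Wa, Theorem 4.1]. Its Frobenius endomorphism has kernel isomorphic to $\alpha_p$, and acts as zero on $H^0(E,\Omega^1)$ and $H^1(E,\mathcal O)$. We fix $E$ and identify this kernel with $\alpha_p$.

**(B) Quotients.** Let $B$ be a projective abelian scheme over a noetherian base, and $N\subset B$ a finite locally free subgroup scheme. Then $B/N$ exists as an abelian scheme, its formation commutes with base change, and $B\to B/N$ is finite and faithfully flat. (See [SGA3, V, Théorème 4.1]; smoothness and properness descend along the quotient map.)

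**(C) Rosenlicht–Serre.** For an abelian variety $B$ over an algebraically closed field, the natural map $\operatorname{Ext}^1(B,\mathbb G_a)\to H^1(B,\mathcal O_B)$ is an isomorphism [Se, VII, no. 17, Theorem 7]. Here Ext is taken in the abelian category of commutative group schemes of finite type.

**(D) Hypersurfaces of large degree.** Let $Z$ be a smooth connected closed subvariety of positive dimension in a projective space over a field. For all $b\gg0$, some hypersurface of degree $b$ meets $Z$ in a smooth divisor (Bertini; over finite fields, [Po, Theorem 1.1]). If $\mathcal E$ is a vector bundle on $Z$, then $H^j(Z,\mathcal E(-b))=0$ for $j<\dim Z$ and $b\gg0$, by Serre duality and Serre vanishing.

## 2. Classes that do not extend

Differentials are always relative to the base ring, which is $R$ or a field. A cohomology class on $X_k$ *extends* if it is the restriction of a class on $X$.

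Let $X$ be a family, and let $\mathcal C$ be a vector bundle on $X$ or the complex $\Omega^\bullet_{X/R}$. The $R$-module $M=H^m(X,\mathcal C)$ is finitely generated, and $M\otimes_RK=H^m(X_K,\mathcal C_K)$. The sequence $0\to\mathcal C\xrightarrow{t}\mathcal C\to\mathcal C_k\to0$ gives an injection
$$
M/tM\hookrightarrow H^m(X_k,\mathcal C_k). \tag{1}
$$
Since $\dim_kM/tM\ge\dim_K M\otimes_RK$, we obtain
$$
h^m(X_k,\mathcal C_k)-h^m(X_K,\mathcal C_K)\ \ge\
\dim_k\operatorname{coker}\bigl(M\to H^m(X_k,\mathcal C_k)\bigr). \tag{2}
$$
In particular, all jumps are nonnegative.

Fix $e\ge1$. From now on, **$H$ denotes either of the functors $H^0(-,\Omega^1)$ and $H^1(-,\mathcal O)$**, and statements about $H$ are asserted for both. Call a family $X$ *good* if there is a $k$-morphism $g:X_k\to E^e_k$ such that, for $\gamma\in H(E_k^e)$,
$$
g^*\gamma\text{ extends to }H(X)\quad\Longrightarrow\quad\gamma=0.
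$$

**Lemma 1.** *A good family has $\delta^{1,0}\ge e$, $\delta^{0,1}\ge e$ and $\delta^1\ge e$.*

*Proof.* The $e$-dimensional space $H(E_k^e)$ injects into the cokernel of $H(X)\to H(X_k)$. So (2) gives the first two inequalities.

The natural map $H^1_{\mathrm{dR}}(E_k^e)\to H^1(E_k^e,\mathcal O)$ is surjective, by the case of a curve and Künneth. Choose a subspace $V$ mapping isomorphically onto the target. If $\gamma\in V$ and $g^*\gamma$ extends to $H^1_{\mathrm{dR}}(X/R)$, then its image in $H^1(X_k,\mathcal O)$ extends to $H^1(X,\mathcal O)$. Hence $\gamma=0$. Thus $V$ injects into the de Rham cokernel in (2), and $\delta^1\ge\dim V=e$. ∎

## 3. A good family

Put $r=e+2$ and $A=E^r$. The Frobenius endomorphism $F$ of $A$ has kernel $\alpha_p^r$. If $L\supset\mathbb F_p$ is a field and $0\ne v\in L^r$, write $\alpha_pv\subset A_L$ for the image of the homomorphism $\alpha_p\to\alpha_p^r$, $a\mapsto av$.

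**Lemma 2.** *Let $L$ be algebraically closed and let $v_1,\dots,v_r$ be a basis of $L^r$. If $\xi\in H(A_L)$ is a pullback from $A_L/\alpha_pv_i$ for every $i$, then $\xi=0$.*

*Proof.* For a commutative group scheme $G$ of finite type over $L$, define $T(G)$ to be the cotangent space at the origin if $H=H^0(\Omega^1)$, and $\operatorname{Ext}^1(G,\mathbb G_a)$ if $H=H^1(\mathcal O)$. In both cases $T$ is an additive contravariant functor, and
$$
T(G/G')\to T(G)\to T(G')
$$
is exact for every closed subgroup scheme $G'\subset G$. On abelian varieties $T$ agrees with $H$, by invariance of global $1$-forms in the first case and by (C) in the second.

By (A), $F$ acts as zero on $T(A_L)$. Restriction to its kernel,
$$
T(A_L)\longrightarrow T(\alpha_p^r),
$$
is therefore injective. Since the $v_i$ form a basis, $\alpha_p^r=\bigoplus_i\alpha_pv_i$, and so $T(\alpha_p^r)=\bigoplus_iT(\alpha_pv_i)$. The hypothesis implies that $\xi$ restricts to zero in every summand. ∎

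**Proposition 3.** *There is a good family of relative dimension $e+3$.*

*Proof.* Let $P=\mathbb P^1_R$, with coordinates $(x:y)$, and consider the vector of $r$ binary forms
$$
v=\bigl(x^{e+1},\ y^{e+1},\ t\,x^ey,\ t\,x^{e-1}y^2,\ \dots,\ t\,xy^e\bigr).
$$
Define a subgroup scheme $N\subset\alpha_p^r\times P\subset A\times P$ over $P$ as follows. Where $x$ is invertible, $N$ is the image of $\alpha_p$ under $a\mapsto av/x^{e+1}$. Where $y$ is invertible, it is the image under $a\mapsto av/y^{e+1}$. Each map is a closed immersion, because one of its coordinates is $a$. On the overlap the two maps differ by a unit, so their images agree. Thus $N$ is finite locally free of rank $p$ over $P$.

By (B), we have a quotient map of abelian schemes over $P$,
$$
q:A\times P\longrightarrow W:=(A\times P)/N.
$$
So $W$ is smooth and proper over $R$, with geometrically connected fibres of dimension $e+3$. The map $F\times\mathrm{id}$ kills $N$, and hence induces a map $W\to A\times P$. This map is proper and quasi-finite, hence finite. Therefore $W$ is projective, and is a family.

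*Claim: $q^*:H(W)\to H(A\times P)$ is zero.*

Let $c\in H(W)$. By Künneth, $H(A\times P)=H(A)\otimes_{\mathbb F_p}R$, so $q^*c$ is the pullback of a class $\xi\in H(A_R)$. Let $L$ be an algebraic closure of $K$. Restricting to the fibre over $z\in P(L)$ shows that $\xi_L$ is a pullback from $W_z=A_L/\alpha_pv(z)$.

Since $t\ne0$ in $L$, the entries of $v$ are linearly independent forms over $L$. Hence the vectors $v(z)$ span $L^r$, and we can choose a basis among them. Lemma 2 gives $\xi_L=0$. As $R\to L$ is injective, $\xi=0$. This proves the claim.

Modulo $t$, the last $e$ entries of $v$ vanish. So the projection $\pi:(A\times P)_k\to E_k^e$ onto the last $e$ factors of $A$ is invariant under $N_k$. It therefore factors as $\pi=g\circ q_k$, with $g:W_k\to E_k^e$. If $g^*\gamma$ extends to $c\in H(W)$, then
$$
\pi^*\gamma=q_k^*g^*\gamma=(q^*c)|_{(A\times P)_k}=0.
$$
Since $\pi$ has a section, $\gamma=0$. Thus $W$ is good. ∎

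## 4. Cutting down to a surface

**Lemma 4.** *A good family $X$ of relative dimension $n\ge3$ contains a good family of relative dimension $n-1$.*

*Proof.* Embed $X$ in a projective space over $R$. By (D), for all $b\gg0$,
$$
H^j(X_k,\mathcal O(-b))=H^j(X_k,\Omega^1(-b))=0\qquad(j\le2).
$$
By (1) and Nakayama's lemma, the same vanishing holds on $X$.

For large $b$, use (D) to choose a form of degree $b$ cutting out a smooth divisor on $X_k$. Lift its coefficients to $R$, and let $Y\subset X$ be the resulting divisor. By the Jacobian criterion, $Y$ is smooth over $R$ along $Y_k$. Its non-smooth locus is thus closed and disjoint from $Y_k$, hence empty by properness.

Let $\mathcal E$ be one of $\mathcal O_X$, $\mathcal O_X(-b)$, $\Omega_X^1$. The sequence $0\to\mathcal E(-b)\to\mathcal E\to\mathcal E|_Y\to0$ and the vanishing above give
$$
H^j(X,\mathcal E)\xrightarrow{\ \sim\ }H^j(Y,\mathcal E|_Y)\qquad(j=0,1). \tag{3}
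$$
In particular $H^0(Y,\mathcal O_Y(-b))=H^1(Y,\mathcal O_Y(-b))=0$. The conormal sequence
$$
0\to\mathcal O_Y(-b)\to\Omega_X^1|_Y\to\Omega_Y^1\to0
$$
then gives $H^0(Y,\Omega^1_X|_Y)\cong H^0(Y,\Omega_Y^1)$. The same argument applies over $k$. So both restriction maps
$$
H(X)\to H(Y),\qquad H(X_k)\to H(Y_k)
$$
are bijective. Moreover, (3) for $\mathcal E=\mathcal O$ and $j=0$, over $R$ and over $k$, gives $H^0(Y_K,\mathcal O)=K$ and $H^0(Y_k,\mathcal O)=k$. So $Y$ has geometrically connected fibres.

By the two bijections, a class in $H(X_k)$ extends to $X$ if and only if its restriction to $Y_k$ extends to $Y$. Hence $Y$ is good, with the morphism $g|_{Y_k}$. ∎

## 5. Proof of the theorem

**The case $d=2$.** By Proposition 3 and Lemma 4, there is a good family of surfaces $Y$. By Lemma 1, its jumps $\delta^{1,0}$, $\delta^{0,1}$ and $\delta^1$ are at least $e$.

Geometric connectedness gives $\delta^{0,0}=\delta^0=0$. Serre and Poincaré duality give $\delta^{i,j}=\delta^{2-i,2-j}$ and $\delta^m=\delta^{4-m}$. The numbers $\chi(\Omega^i)$ agree on the two fibres, and hence so does $\sum_m(-1)^mh^m_{\mathrm{dR}}=\sum_i(-1)^i\chi(\Omega^i)$. It follows that
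$$
\delta^{2,0}=\delta^{0,2}=\delta^{2,1}=\delta^{0,1},\qquad
\delta^{1,2}=\delta^{1,0},\qquad
\delta^{1,1}=2\delta^{1,0},
$$
$$
\delta^3=\delta^1,\qquad \delta^2=2\delta^1.
$$
All of these are at least $e$.

**The general case.** Let $X=Y\times_{\mathbb F_p}E^{d-2}$, a family of relative dimension $d$. By Künneth,
$$
\delta^{i,j}(X)=\sum_{a,b}\binom{d-2}{i-a}\binom{d-2}{j-b}\delta^{a,b}(Y),
\qquad
\delta^m(X)=\sum_a\binom{2d-4}{m-a}\delta^a(Y).
$$
Every term is nonnegative, so it suffices to find one term that is at least $e$.

In the first sum, take $a=0,1,2$ according as $i=0$, $0<i<d$, or $i=d$. Choose $b$ from $j$ by the same rule. Both binomial coefficients are then positive. Since $0<i+j<2d$, the pair $(a,b)$ is neither $(0,0)$ nor $(2,2)$, so $\delta^{a,b}(Y)\ge e$.

In the second sum, since $0<m<2d$, there is an $a\in\{1,2,3\}$ with $0\le m-a\le2d-4$. The corresponding term is at least $e$. ∎

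Taking $d=n+1$ gives [Ko, Theorem 1.1] for every prime $p$ and every discrete valuation ring of equal characteristic $p$.
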